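\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\range}{range}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ah}{\widehat{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setting}{Setting}[section]

\title{Sharp gap-free bounds for randomized low-rank approximation of monotone matrix functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The funNystr\"om method approximates a matrix function $f(A)$ by $f(\Ah)$, where $\Ah$ is a Nystr\"om approximation of the positive semi-definite matrix $A$, computed from $k+p$ Gaussian vectors in $q$ passes. Without a spectral gap, the known bounds place its expected error within a factor $1+O(k/p)$ of the best rank-$k$ error, whatever the fixed value of $q$. We show that, for fixed $q\ge2$ and $p\ge k$, the true worst-case factor is $1+\Theta((k/p)^{q-1/2})$ in the squared Frobenius norm and $1+\Theta((k/p)^{2q-1})$ in the nuclear norm. The Frobenius norm bound holds for every nonnegative concave $f$ with $f(0)=0$. For operator monotone $f$ we also treat Schatten norms, and the constant we obtain in the nuclear norm is asymptotically optimal. All upper bounds are explicit and non-asymptotic, and they come with deviation bounds. The main tool is a new inequality: the expected projector onto $\ell$ independent $N(0,B)$ vectors dominates $B(B+\mu I)^{-1}$, where $\mu$ is chosen so that this matrix has trace $\ell-1$.
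\end{abstract}

\section{Introduction}

Sampling from a Gaussian distribution, evaluating a log-determinant and computing ridge leverage scores all involve a function $f(A)$ of a symmetric positive semi-definite (SPSD) matrix $A\in\R^{n\times n}$. The functions in question, $\sqrt x$, $\log(1+x)$ and $x/(1+x)$, are increasing and vanish at zero, so $f(A)$ is often close to a matrix of low rank. Sketching $f(A)$ directly is costly, because each matrix-vector product (mvp) with $f(A)$ takes many mvps with $A$.

Persson and Kressner \cite{PK} proposed funNystr\"om, which instead applies $f$ to a Nystr\"om approximation $\Ah$ of $A$. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $A$, and set $\Lambda_2=\diag(\lambda_{k+1},\dots,\lambda_n)$ and $\gamma=\lambda_{k+1}/\lambda_k$. Suppose that $\Ah$ is built from $k+p$ Gaussian vectors in $q$ passes over $A$, and that $f$ is operator monotone, that is, $B\succeq C\succeq0$ implies $f(B)\succeq f(C)$. Their main results \cite[Theorems 3.4 and 3.9]{PK} are
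\begin{align}
\E\|f(A)-f(\Ah)\|_F^2&\le\Big(1+5\gamma^{2q-3}\frac{k}{p-1}\Big)\|f(\Lambda_2)\|_F^2, && q\ge2,\label{eq:PKF}\\
\E\|f(A)-f(\Ah)\|_*&\le\Big(1+\gamma^{2q-2}\frac{k}{p-1}\Big)\|f(\Lambda_2)\|_*, && q\ge1.\label{eq:PKN}
\end{align}
They also report that for $q=2$ the method can be much more accurate than their bounds predict \cite[Section 4.3]{PK}. Indeed, when $\gamma\approx1$ these bounds gain nothing from further passes. We briefly review the two lines of work that bear on this.

\subsubsection*{Transfer from $A$ to $f(A)$}
Persson, Meyer and Musco \cite{PMM} showed that near-optimality of a rank-$k$ approximation $0\preceq\Ah\preceq A$ passes to $f(\Ah)$ for operator monotone $f$, however $\Ah$ was computed. Their Frobenius and Schatten norm results use a strengthened notion of near-optimality. Colbrook and Stepaniants \cite[Section 6]{CS} proved the transfer in the Frobenius norm for all nonnegative concave $f$. They also showed that for concave $f$ the relative excess in the nuclear norm can be amplified without bound \cite[Section 5]{CS}. These theorems take the excess for $A$ as an input and do not reduce it. Further single-pass bounds are given in \cite{Flex}.

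\subsubsection*{Gaussian sketches}
The factor $1+k/(p-1)$ goes back to Halko, Martinsson and Tropp \cite{HMT}. Epperly and Webber \cite{EW} refined it by a rank-dependent factor and proved that it is sharp for $f(x)=x$ and $q=1$ in the nuclear norm. For subspace iteration there are gap-free bounds in the operator norm \cite{HMT,TW}, bounds in which $q$ grows with $n$ and with the required accuracy \cite{MM}, and bounds that replace $\gamma$ by other spectral ratios \cite{WT}. The expected projector onto a sketch is known to be approximately of the form $B(B+\mu I)^{-1}$. This was shown up to multiplicative error terms by Derezi\'nski, Liang, Liao and Mahoney \cite{DLLM} and by Derezi\'nski and Rebrova \cite{DR}. Akhtiamov, Ghane and Hassibi \cite{AGH} derived the corresponding large-dimension error formula for the randomized SVD with power iterations. To our knowledge, no earlier result gives a worst-case excess of smaller order than $k/p$ for fixed $q$, even for $f(x)=x$.

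\subsection{Contributions}

We show that additional passes improve the \emph{exponent} of $k/p$, with no assumption on the spectrum. For $q=2$ our results give
\begin{align}
\E\|f(A)-f(\Ah)\|_F^2&\le\bigg(1+\frac{4}{27}\Big(\frac{k}{k+p-1}\Big)^{1/2}\frac{k}{p-1}\bigg)\|f(\Lambda_2)\|_F^2,\label{eq:q2F}\\
\E\|f(A)-f(\Ah)\|_*&\le\bigg(1+\frac{16}{729}\Big(\frac{k}{k+p-1}\Big)^{2}\frac{k}{p-1}\bigg)\|f(\Lambda_2)\|_*.\label{eq:q2N}
\end{align}
For $p=k+1$ and $\gamma=1$, the factors $6$ and $2$ in \eqref{eq:PKF} and \eqref{eq:PKN} drop to $1.105$ and $1.0055$. For general $q\ge2$, the oversampling needed for a factor $1+\varepsilon$ drops from $O(k/\varepsilon)$ to $O(k\varepsilon^{-2/(2q-1)})$ in the Frobenius norm (Theorem~\ref{thm:frob}) and to $O(k\varepsilon^{-1/(2q-1)})$ in the nuclear norm (Theorem~\ref{thm:schatten}). An additional $O(\log(1/\delta))$ vectors give the same guarantees with probability $1-\delta$. The Frobenius norm bound covers all nonnegative concave $f$ with $f(0)=0$, and it also removes the constant $5$ from \eqref{eq:PKF}.

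The new exponents are optimal, and so is the nuclear norm constant in the limit of large $k$ (Theorem~\ref{thm:lower}). As in \cite{PK}, we compare the rank-$(k+p)$ output with the best rank-$k$ approximation. We make no claim about the output truncated to rank $k$.

The analysis rests on Theorem~\ref{thm:proj}, which turns the approximate formula for the expected projector into a one-sided inequality without error terms, at the price of a single sample. We also prove that, for every sketch, funNystr\"om is at least as accurate in the nuclear norm as the Nystr\"om approximation of $f(A)$ itself.

\section{The funNystr\"om approximation}

Write $P_Y$ for the orthogonal projector onto $\range(Y)$. For $\Omega\in\R^{n\times\ell}$ and an integer $q\ge1$, the Nystr\"om approximation is
\begin{equation}\label{eq:nys}
\Ah=A^q\Omega\,(\Omega^TA^{2q-1}\Omega)^\dagger\,\Omega^TA^q=A^{1/2}PA^{1/2},\qquad P=P_{A^{q-1/2}\Omega};
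\end{equation}
see \cite{GM} for the second form. In particular, $0\preceq\Ah\preceq A$. Computing $\Ah$ takes $q\ell$ mvps with $A$. When $f(0)=0$, the funNystr\"om approximation $f(\Ah)$ is obtained by applying $f$ to the at most $\ell$ nonzero eigenvalues of $\Ah$; see \cite[Algorithm 1]{PK}. We analyze this method unchanged.

We denote the Schatten-$s$ norm by $\|\cdot\|_{(s)}$, so that $\|\cdot\|_{(1)}=\|\cdot\|_*$ and $\|\cdot\|_{(2)}=\|\cdot\|_F$. A Gaussian matrix has independent $N(0,1)$ entries.

\section{Error bounds for monotone functions}

Our results are stated under the following assumptions.

\begin{setting}\label{setting}
Let $k\ge1$, $p\ge2$ and $q\ge1$ be integers, and set
\[
\ell=k+p,\qquad m=2q-1,\qquad \eta=\frac{k}{p-1}.
\]
Moreover, let
\begin{itemize}
\item $A$ be SPSD with $\rank(A)>\ell$, and $\lambda_i$, $\Lambda_2$, $\gamma$ be as in the introduction;
\item $\Omega$ be an $n\times\ell$ Gaussian matrix, $\Ah$ and $P$ be as in \eqref{eq:nys}, and $Q=I-P$;
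\item $f:[0,\infty)\to[0,\infty)$ be nondecreasing with $f(0)=0$, and $r\in(0,1]$ be such that $f(x)/x^r$ is nonincreasing on $(0,\infty)$;
\item $\mu>0$ be the solution of $\sum_{i=1}^n\lambda_i^m/(\lambda_i^m+\mu)=\ell-1$.
\end{itemize}
For $\alpha\ge1$, put $\beta_\alpha=\frac1\alpha(1-\frac1\alpha)^{\alpha-1}$, with $\beta_1=1$, and let $\rho_\alpha$ be the positive solution of
\begin{equation}\label{eq:rho}
\rho\,(1+\rho)^{\alpha-1}=\beta_\alpha^2\,\frac{\eta^\alpha}{(1+\eta)^{\alpha-1}}.
\end{equation}
\end{setting}

\noindent A few comments are in order.
\begin{itemize}
\item The assumptions imply that $f(x)/x$ is nonincreasing. Every nonnegative concave $f$ with $f(0)=0$ is admissible with $r=1$. This includes the operator monotone functions of \cite{PK} \cite[Theorem V.2.5]{Bhatia}, and also functions such as $\min\{x,1\}$ and $1-e^{-x}$.
\item If $\rank(A)\le\ell$, then $\Ah=A$ almost surely and there is nothing to prove. Otherwise, since $f(0)=0$ and $\Omega$ is rotation invariant, we may restrict to $\range(A)$ and pass to an eigenbasis. All proofs therefore assume that $A$ is diagonal and positive definite, with $n>\ell$.
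\item Equation \eqref{eq:rho} gives the explicit estimate
\begin{equation}\label{eq:rhobound}
\rho_\alpha\le\beta_\alpha^2\Big(\frac{k}{k+p-1}\Big)^{\alpha-1}\frac{k}{p-1}\le\frac1{\alpha^2}\Big(\frac k{p-1}\Big)^\alpha .
\end{equation}
\end{itemize}

\subsection{General results}

The first result is the source of all our expectation bounds. It is proved in Appendix~\ref{app:proj}.

\begin{theorem}\label{thm:proj}
Let $B\in\R^{n\times n}$ be symmetric positive definite, and let $\Omega$ be an $n\times\ell$ Gaussian matrix with $2\le\ell<n$. If $\mu>0$ satisfies $\tr\big(B(B+\mu I)^{-1}\big)\le\ell-1$, then
\[
\E P_{B^{1/2}\Omega}\succeq B(B+\mu I)^{-1}.
\]
\end{theorem}

When the trace equals $\ell-1$, the difference of the two sides is SPSD with trace one. The theorem thus determines the expected projector up to an error of nuclear norm one, for every $B$.

We will repeatedly differentiate projectors. For a square matrix $X$, let $P_t=P_{e^{tX}Y}$. Differentiating the formula $P_Y=Y(Y^TY)^{-1}Y^T$, valid for $Y$ of full column rank, gives
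\begin{equation}\label{eq:dP}
\frac{d}{dt}P_t=(I-P_t)XP_t+P_tX^T(I-P_t).
\end{equation}
The next lemma is a form of the monotonicity familiar from isospectral flows \cite{Brockett}.

\begin{lemma}\label{lem:filter}
Let $A$ be positive definite, and let $g$ and $h$ be nondecreasing functions on $(0,\infty)$ with $h>0$. Then $\tr(g(A)P_{h(A)Y})\ge\tr(g(A)P_Y)$ for every $Y$.
\end{lemma}
\begin{proof}
Take $A$ diagonal, $X=\log h(A)=\diag(x_i)$ and $g_i=g(\lambda_i)$. By \eqref{eq:dP} and $(P_t)_{ii}=\sum_j(P_t)_{ij}^2$,
\[
\frac d{dt}\tr(g(A)P_t)=2\sum_{i,j}(P_t)_{ij}^2\,g_i(x_i-x_j)=\sum_{i,j}(P_t)_{ij}^2(g_i-g_j)(x_i-x_j)\ge0.
\]
Integrate from $t=0$ to $t=1$.
\end{proof}

\subsection{Frobenius norm error bounds}

Our main results are the following expectation and deviation bounds.

\begin{theorem}\label{thm:frob}
In Setting~\ref{setting},
\begin{equation}\label{eq:instance}
\E\|f(A)-f(\Ah)\|_F^2\le\sum_{i=1}^n\frac{\mu\,f(\lambda_i)^2}{\mu+\lambda_i^{m}}.
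\end{equation}
If $\alpha=m/(2r)\ge1$, which is always the case for $q\ge2$, then
\[
\E\|f(A)-f(\Ah)\|_F^2\le\Big(1+\min\Big\{\rho_\alpha,\ \gamma^{m-2r}\frac k{p-1}\Big\}\Big)\|f(\Lambda_2)\|_F^2.
\]
\end{theorem}

\begin{theorem}\label{thm:frobdev}
In Setting~\ref{setting}, let $\alpha=m/(2r)\ge1$, and let $u>0$ be such that
\begin{equation}\label{eq:pu}
p_u:=p-k-1-3u\sqrt{k+p}>0.
\end{equation}
Then, with probability at least $1-2e^{-u^2/2}$,
\[
\|f(A)-f(\Ah)\|_F^2\le\Big(1+\beta_\alpha\Big(\frac{2k}{p_u}\Big)^{\alpha}\Big)\|f(\Lambda_2)\|_F^2.
\]
\end{theorem}

For $r=1$ we have $\alpha=q-1/2$. The second entry of the minimum is then the excess in \eqref{eq:PKF} divided by $5$. By \eqref{eq:rhobound}, the first entry behaves as if $A$ had a gap $\gamma^2=k/(k+p-1)$, whether or not it has one. Since $\beta_{3/2}^2=4/27$, the case $q=2$ gives \eqref{eq:q2F}.

\subsubsection{Structural bound}

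We first bound the error by that of a one-sided projection of $f(A)$. That operator monotonicity is unnecessary in the Frobenius norm was discovered in \cite[Section 6]{CS}, where the argument is also carried out on the eigenspace of the approximation. We need a version that keeps the projector.

\begin{lemma}\label{lem:frob}
Let $A$ be positive definite, let $f$ be as in Setting~\ref{setting}, and let $\Ah=A^{1/2}PA^{1/2}$ for an arbitrary orthogonal projector $P$. Then
\[
\|f(A)-f(\Ah)\|_F^2\le\tr\big(f(A)^2(I-P)\big).
\]
\end{lemma}
\begin{proof}
For $x,y>0$ we claim that
\begin{equation}\label{eq:scalar}
2f(x)f(y)-f(y)^2\ge\frac yx f(x)^2+\Big(1-\frac yx\Big)f(y)^2.
\end{equation}
The left side minus the right side equals
\[
\big(f(x)-f(y)\big)\Big[\Big(1-\frac yx\Big)f(y)+y\Big(\frac{f(y)}y-\frac{f(x)}x\Big)\Big].
\]
Both factors are nonnegative for $x\ge y$ and nonpositive for $x\le y$, which proves the claim.

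Write $\Ah=\sum_j\hat\lambda_jv_jv_j^T$ with $\hat\lambda_j>0$ and orthonormal $v_j$. Let $Y$ have the linearly independent columns $y_j=\hat\lambda_j^{1/2}A^{-1/2}v_j$. Then $P=YY^T$, and $P^2=P$ forces $Y^TY=I$. In particular, $\hat\lambda_jv_j^TA^{-1}v_j=1$. Now set $y=\hat\lambda_j$ in \eqref{eq:scalar}, substitute $A$ for $x$, and take the quadratic form with $v_j$. The last term vanishes, and we are left with
\[
2f(\hat\lambda_j)\,v_j^Tf(A)v_j-f(\hat\lambda_j)^2\ge y_j^Tf(A)^2y_j.
\]
Summing over $j$ gives $2\tr(f(A)f(\Ah))-\|f(\Ah)\|_F^2\ge\tr(f(A)^2P)$. Subtracting both sides from $\|f(A)\|_F^2$ finishes the proof.
\end{proof}

\subsubsection{Probabilistic bounds}

It remains to estimate $\tr(f(A)^2Q)$. We allow a general power $s$ for later use. The improvement over \eqref{eq:PKF} comes from weighing the part of the leading $k$ eigenvectors that the sketch misses against the part of the trailing eigenvectors that it captures.

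\begin{lemma}\label{lem:exp}
In Setting~\ref{setting}, let $s\ge1$. Then
\[
\E\tr(f(A)^sQ)\le\sum_{i=1}^n\frac{\mu f(\lambda_i)^s}{\mu+\lambda_i^m}.
\]
If $\alpha=m/(rs)\ge1$, this sum is at most $\big(1+\min\{\rho_\alpha,\gamma^{m-rs}\eta\}\big)\|f(\Lambda_2)\|_{(s)}^s$.
\end{lemma}
\begin{proof}
The first inequality is Theorem~\ref{thm:proj} with $B=A^m$. For the second, set
\[
\theta=1/\alpha,\qquad w_i=f(\lambda_i)^s,\qquad b_i=\lambda_i^m/\mu,\qquad t_i=\frac{b_i}{1+b_i},
\]
so that the sum equals $\sum_iw_i(1-t_i)$. The ratio $w_i/b_i^\theta=\mu^\theta(f(\lambda_i)/\lambda_i^r)^s$ is nondecreasing in $i$. With $c=w_k/b_k^\theta$, we therefore have $w_i\le cb_i^\theta$ for $i\le k$ and $w_j\ge cb_j^\theta$ for $j>k$. Hence, for any $x_1,\dots,x_n\in[0,1]$ and $\rho\ge0$, the inequality
\begin{equation}\label{eq:premise}
\sum_{i\le k}b_i^\theta(1-x_i)\le\sum_{j>k}b_j^\theta(x_j+\rho)
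\end{equation}
implies the same inequality with $w_i$ in place of $b_i^\theta$, which reads
\begin{equation}\label{eq:conclusion}
\sum_{i=1}^nw_i(1-x_i)\le(1+\rho)\sum_{j>k}w_j.
\end{equation}
We verify \eqref{eq:premise} for $x_i=t_i$ and both values of $\rho$. The definition of $\mu$ gives
\begin{equation}\label{eq:budget}
\sum_{j>k}t_j=p-1+\sum_{i\le k}(1-t_i).
\end{equation}

For the gap-dependent bound, note that $\sum_{i\le k}b_i^\theta(1-t_i)\le kb_k^{\theta-1}$, while \eqref{eq:budget} gives $p-1\le\sum_{j>k}b_j\le b_{k+1}^{1-\theta}\sum_{j>k}b_j^\theta$. So \eqref{eq:premise} holds with $\rho=\eta(b_{k+1}/b_k)^{1-\theta}=\gamma^{m-rs}\eta$.

For the gap-free bound, let $\kappa=\beta_\alpha^\theta=\theta^\theta(1-\theta)^{1-\theta}$. The weighted AM--GM inequality states that $x^\theta y^{1-\theta}\le\kappa(x+y)$ for $x,y>0$, with equality if $(1-\theta)x=\theta y$. Let $b,\rho>0$ and $t=b/(1+b)$. Taking $(x,y)=(b,1+\eta)$ and dividing by $1+b$ yields
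\begin{equation}\label{eq:head}
b^\theta(1-t)\le\kappa(1+\eta)^{\theta-1}\big(1+\eta(1-t)\big).
\end{equation}
Taking $(x,y)=(\rho,(1+\rho)b)$ and multiplying by $b^\theta/(1+b)$ yields
\begin{equation}\label{eq:tail}
\rho^\theta(1+\rho)^{1-\theta}\,t\le\kappa\, b^\theta(t+\rho).
\end{equation}
For $\rho=\rho_\alpha$, equation \eqref{eq:rho} says that $\rho^\theta(1+\rho)^{1-\theta}=\kappa^2\eta(1+\eta)^{\theta-1}$. Summing \eqref{eq:head} over $i\le k$, using $k=\eta(p-1)$ and \eqref{eq:budget}, and then applying \eqref{eq:tail}, we obtain
\begin{equation}\label{eq:chain}
\sum_{i\le k}b_i^\theta(1-t_i)\le\kappa\eta(1+\eta)^{\theta-1}\sum_{j>k}t_j\le\sum_{j>k}b_j^\theta(t_j+\rho_\alpha),
\end{equation}
which is \eqref{eq:premise}.
\end{proof}

The corresponding deviation bound is proved in Appendix~\ref{app:dev}.

\begin{lemma}\label{lem:dev}
In Setting~\ref{setting}, let $s\ge1$ and $\alpha=m/(rs)\ge1$, and let $u>0$ satisfy \eqref{eq:pu}. Then, with probability at least $1-2e^{-u^2/2}$,
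\[
\tr(f(A)^sQ)\le\big(1+\beta_\alpha(2k/p_u)^\alpha\big)\|f(\Lambda_2)\|_{(s)}^s.
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:frob} and~\ref{thm:frobdev}]
Combine Lemma~\ref{lem:frob} with Lemmas~\ref{lem:exp} and~\ref{lem:dev} for $s=2$.
\end{proof}

\subsection{Nuclear and Schatten norm error bounds}

For operator monotone functions, the same estimates hold in other Schatten norms.

\begin{theorem}\label{thm:schatten}
In Setting~\ref{setting}, let $f$ be continuous and operator monotone, and let $1\le s<\infty$. Then
\[
\E\|f(A)-f(\Ah)\|_{(s)}^s\le\sum_{i=1}^n\frac{\mu f(\lambda_i)^s}{\mu+\lambda_i^m}.
\]
If $\alpha=m/(rs)\ge1$, then
\[
\E\|f(A)-f(\Ah)\|_{(s)}^s\le\Big(1+\min\Big\{\rho_\alpha,\ \gamma^{m-rs}\frac k{p-1}\Big\}\Big)\|f(\Lambda_2)\|_{(s)}^s.
\]
If, in addition, $u>0$ satisfies \eqref{eq:pu}, then with probability at least $1-2e^{-u^2/2}$,
\[
\|f(A)-f(\Ah)\|_{(s)}^s\le\big(1+\beta_\alpha(2k/p_u)^\alpha\big)\|f(\Lambda_2)\|_{(s)}^s.
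\]
\end{theorem}

For $r=s=1$ we have $\alpha=2q-1$. The theorem then contains \eqref{eq:PKN}, and $\beta_3=4/27$ gives \eqref{eq:q2N}.

The case $f(x)=x$ also covers the randomized SVD. For a rectangular matrix $C$ and $j$ power iterations, the error $\|(I-P_{(CC^T)^jC\Omega})C\|_F^2$ has the same distribution as $\|A-\Ah\|_*$ with $A=CC^T$ and $q=j+1$. Its expectation is therefore at most $1+\rho_{2j+1}$ times the best squared rank-$k$ error.

\subsubsection{Structural bound}

The case $s=1$ of the following lemma is contained in the proof of \cite[Lemma 3.11]{PK}.

\begin{lemma}\label{lem:schatten}
Let $A$ be positive definite, and let $\Ah=A^{1/2}PA^{1/2}$ for an arbitrary orthogonal projector $P$. If $f$ is continuous and operator monotone on $[0,\infty)$ with $f(0)=0$, then for all $1\le s<\infty$,
\[
\|f(A)-f(\Ah)\|_{(s)}^s\le\tr\big(f(A)^s(I-P)\big).
\]
\end{lemma}
\begin{proof}
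Let $X_+$ denote the positive part of a symmetric matrix $X$. The function $\tr X_+=\max_{0\preceq\Pi\preceq I}\tr(\Pi X)$ is monotone and sublinear. We show that, for every $c\ge0$,
\begin{equation}\label{eq:hinge}
\tr\big(f(A)-f(\Ah)-f(c)I\big)_+\le\tr\big((f(A)-f(c)I)_+(I-P)\big).
\end{equation}

First, let $F$ be SPSD, $\tau\ge0$, and let $V$ have orthonormal columns. The matrices $F^{1/2}VV^TF^{1/2}$ and $V^TFV$ have the same nonzero eigenvalues, and $V^TFV-\tau I\preceq V^T(F-\tau I)_+V$. Therefore
\begin{equation}\label{eq:compress}
\tr\big(F^{1/2}VV^TF^{1/2}-\tau I\big)_+\le\tr\big((F-\tau I)_+VV^T\big).
\end{equation}
Taking $F=A$ and $VV^T=I-P$ gives \eqref{eq:hinge} for $f(x)=x$.

Next, consider $f_\sigma(x)=x/(x+\sigma)$ with $\sigma>0$. Write $P=YY^T$ with $Y^TY=I$, and let $P_\sigma=P_{(A+\sigma I)^{1/2}Y}$. Then
\[
f_\sigma(\Ah)=A^{1/2}Y\big(Y^T(A+\sigma I)Y\big)^{-1}Y^TA^{1/2}=f_\sigma(A)^{1/2}P_\sigma f_\sigma(A)^{1/2}.
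\]
So \eqref{eq:compress}, with $F=f_\sigma(A)$ and $VV^T=I-P_\sigma$, gives \eqref{eq:hinge} for $f_\sigma$ with $P_\sigma$ in place of $P$ on the right. By Lemma~\ref{lem:filter}, with $g=(f_\sigma-f_\sigma(c))_+$ and $h(x)=(x+\sigma)^{1/2}$, replacing $P_\sigma$ by $P$ cannot decrease the right side.

A general $f$ has the L\"owner representation $f(x)=ax+\int_{(0,\infty)}f_\sigma(x)\,d\nu(\sigma)$ with $a\ge0$ and a positive measure $\nu$ \cite[Section V.4]{Bhatia}. The left side of \eqref{eq:hinge} is sublinear in $f$. The right side is additive over this representation, because every $f_\sigma(x)-f_\sigma(c)$ has the sign of $x-c$. This proves \eqref{eq:hinge}.

Finally, $X=f(A)-f(\Ah)$ satisfies $0\preceq X\preceq f(A)$. We conclude that
\[
\tr(X-\tau I)_+\le\tr\big((f(A)-\tau I)_+(I-P)\big)\qquad\text{for all }\tau\ge0.
\]
Indeed, for $\tau\le f(\lambda_1)$ this is \eqref{eq:hinge} by continuity of $f$, and for larger $\tau$ both sides vanish. For $s=1$ take $\tau=0$. For $s>1$ integrate, using $x^s=s(s-1)\int_0^\infty(x-\tau)_+\tau^{s-2}\,d\tau$.
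\end{proof}

\subsubsection{Probabilistic bounds}

\begin{proof}[Proof of Theorem~\ref{thm:schatten}]
Apply Lemmas~\ref{lem:exp} and~\ref{lem:dev} to the bound of Lemma~\ref{lem:schatten}.
\end{proof}

\subsection{Improved bounds for the matrix square root}

For $f(x)=\sqrt x$ we may take $r=1/2$, which doubles the exponents to $\alpha=2q-1$ in the Frobenius norm and $\alpha=4q-2$ in the nuclear norm. The gap-dependent terms recover the square root bounds of \cite{PK}. The gap-free term is an improvement already for a single pass: for $q=1$,
\[
\E\|A^{1/2}-\Ah^{1/2}\|_*\le\Big(1+\frac{k^2}{16(p-1)(k+p-1)}\Big)\|\Lambda_2^{1/2}\|_*.
\]

\section{Sharpness and comparisons}

\subsection{Lower bounds}

For $q=1$ and $f(x)=x$, the nuclear norm factor $1+\rho_1=1+k/(p-1)$ is optimal by \cite{EW}. In that case the worst matrices have an arbitrarily large gap. For $q\ge2$ our hard instances have a finite gap, tuned to $k/p$.

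\begin{theorem}\label{thm:lower}
Consider Setting~\ref{setting} with $f(x)=x$ and $q\ge2$.
\begin{enumerate}
\item[(i)] Let $1\le s<m$, $\alpha=m/s$ and $\zeta=(k/\ell)^\alpha$. For all $k\ge1$ and $p\ge2$ there is a matrix $A$ with
\[
\E\|A-\Ah\|_{(s)}^s\ge\Big(1+\frac{\beta_m\beta_\alpha\,\zeta}{1+\zeta/9}\Big)\|\Lambda_2\|_{(s)}^s.
\]
\item[(ii)] If $k,p\to\infty$ with $\eta=k/(p-1)$ fixed, then, with the supremum taken over matrices of all sizes,
\[
\sup_A\frac{\E\|A-\Ah\|_*}{\|\Lambda_2\|_*}\longrightarrow1+\rho_m.
\]
\end{enumerate}
\end{theorem}

Thus the exponent $\alpha$ is optimal. As $p/k\to\infty$, the ratio of the excess $\rho_\alpha$ to the excess in (i) tends to $\beta_\alpha/\beta_m$. This ratio is $1$ in the nuclear norm. In the Frobenius norm it is less than $2.6$: it equals $3\sqrt3/2$ for $q=2$, and for $q\ge3$ it is at most $2e(3/5)^{3/2}$, since $\alpha\beta_\alpha$ decreases to $1/e$.

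\begin{proof}
(i) Let $A=\diag(aI_k,I_N)$, where $a>1$ and $N$ are defined by
\[
\Big(a\,\frac{m-1}{m}\Big)^s=\frac{\alpha\ell}{(\alpha-1)k},\qquad N=\ell+1+\lceil(m-1)\ell a^m\rceil.
\]
The trailing $N\times N$ block of $A-\Ah=A^{1/2}QA^{1/2}$ is the identity minus a matrix of rank at most $\ell$. It thus has the eigenvalue $1$ at least $N-\ell$ times. Deleting off-diagonal blocks does not increase a Schatten norm, so
\[
\|A-\Ah\|_{(s)}^s\ge N-\ell+\sum_{i\le k}(aQ_{ii})^s.
\]
Let $g_j^T$ be the rows of $\Omega$, and let $M_i=\sum_{j\ne i}\lambda_j^mg_jg_j^T$. For $i\le k$, the Sherman--Morrison formula gives $Q_{ii}=(1+a^mg_i^TM_i^{-1}g_i)^{-1}$. Moreover, $M_i\succeq\sum_{j>k}g_jg_j^T$. This Wishart matrix is independent of $g_i$, and its inverse has mean $I/(N-\ell-1)$. By Jensen's inequality,
\[
\E Q_{ii}\ge\Big(1+\frac{a^m\ell}{N-\ell-1}\Big)^{-1}\ge\frac{m-1}m.
\]
Applying Jensen's inequality again gives $\E\|A-\Ah\|_{(s)}^s\ge N+\ell/(\alpha-1)$, whereas $\|\Lambda_2\|_{(s)}^s=N$. Now set
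\[
\omega=\frac1{(m-1)a^m}=\beta_m\Big(1-\frac1\alpha\Big)^\alpha\zeta=(\alpha-1)\beta_m\beta_\alpha\zeta.
\]
Since $m\ge3$, we have $\omega\le\frac4{27e}\zeta<\zeta/18$. Also $N\le2\ell+\ell/\omega$. The relative excess is therefore at least $\omega/((\alpha-1)(1+2\omega))$, which proves (i).

(ii) The upper bound is Theorem~\ref{thm:schatten}. For the lower bound, let $\theta=1/m$ and $\rho=\rho_m$, and set
\[
b_+=\frac{1+\eta}{m-1},\qquad b_-=\frac{(m-1)\rho}{1+\rho},\qquad t_\pm=\frac{b_\pm}{1+b_\pm}.
\]
These numbers depend only on $\eta$ and $m$. They give equality in \eqref{eq:head} and \eqref{eq:tail}, respectively, and $b_-<b_+$ because $\rho\le\eta/m^2$. Define $N_0$ by $N_0t_-=p-1+k(1-t_+)$. As in \eqref{eq:chain}, the two equalities yield
\begin{equation}\label{eq:equality}
kb_+^\theta(1-t_+)=N_0\,b_-^\theta(t_-+\rho).
\end{equation}
Let $N=\lceil N_0\rceil$ and $A=\diag(b_+^\theta I_k,b_-^\theta I_N)$. For large $k$ we have $N>p$. Since $kt_++Nt_-\ge\ell-1$, we also have $\mu\ge1$. By Theorem~\ref{thm:proj}, $\E Q=\mu(A^m+\mu I)^{-1}-D$ with $D\succeq0$ and $\tr D=1$. Together with \eqref{eq:equality}, this gives
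\begin{align*}
\E\|A-\Ah\|_*=\tr(A\,\E Q)&\ge kb_+^\theta(1-t_+)+Nb_-^\theta(1-t_-)-b_+^\theta\\
&\ge N_0b_-^\theta(1+\rho)-b_+^\theta.
\end{align*}
Divide by $\|\Lambda_2\|_*=Nb_-^\theta$ and let $k\to\infty$.
\end{proof}

\subsection{Comparison with methods applied to $f(A)$}

In the experiments of \cite[Section 4.3]{PK}, funNystr\"om was at least as accurate as the Nystr\"om approximation of $f(A)$ computed with exact mvps. In the nuclear norm this is always so.

\begin{corollary}\label{cor:compare}
Let $A$ and $f$ be as in Setting~\ref{setting}, and let $\Omega$ be arbitrary. For $q\ge2$,
\[
\|f(A)-f(\Ah)\|_F\le\|(I-P_{f(A)^{q-1}\Omega})f(A)\|_F.
\]
If $f$ is continuous and operator monotone, and $\widehat{f(A)}$ denotes the approximation \eqref{eq:nys} of $f(A)$ with the same $\Omega$ and $q\ge1$, then
\[
\|f(A)-f(\Ah)\|_*\le\|f(A)-\widehat{f(A)}\|_*.
\]
\end{corollary}
\begin{proof}
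Unless $f\equiv0$, it is positive on $(0,\infty)$. For $0\le j\le q-1/2$, the function $h(x)=x^{q-1/2}/f(x)^j$ is then positive and nondecreasing. Lemma~\ref{lem:filter} gives
\[
\tr(f(A)^sQ)\le\tr\big(f(A)^s(I-P_{f(A)^j\Omega})\big).
\]
Use Lemma~\ref{lem:frob} with $(s,j)=(2,q-1)$, and Lemma~\ref{lem:schatten} with $(s,j)=(1,q-1/2)$.
\end{proof}

\section{Application to trace estimation}

For operator monotone $f$, the error of the estimate $\tr f(\Ah)\approx\tr f(A)$ equals $\|f(A)-f(\Ah)\|_*$, so Theorem~\ref{thm:schatten} applies directly. The funNystr\"om++ estimator of \cite{PK}, a variant of Hutch++ \cite{Hutch}, adds a stochastic correction:
\[
\widehat{\tr}=\tr f(\Ah)+\frac1M\tr\big(\Phi^T(f(A)-f(\Ah))\Phi\big),
\]
where $\Phi$ is an independent $n\times M$ Gaussian matrix. The guarantee in \cite[Theorem 5.1]{PK} requires $q\ge2$ and operator monotonicity. The bound \eqref{eq:instance} yields a mean-square guarantee that requires neither.

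\begin{corollary}
In Setting~\ref{setting}, for every $q\ge1$,
\[
\E\big|\widehat{\tr}-\tr f(A)\big|^2\le\frac{2\,(\tr f(A))^2}{M(\ell-1)}.
\]
\end{corollary}
\begin{proof}
Conditioning on $\Omega$ shows that the left side equals $\frac2M\E\|f(A)-f(\Ah)\|_F^2$. Let $x_*=\mu^{1/m}$. The assumptions on $f$ give
\[
f(x_*)\min\{1,x/x_*\}\le f(x)\le f(x_*)\max\{1,x/x_*\}.
\]
Since $m\ge1$, it follows that
\[
\frac{\mu f(x)}{\mu+x^m}\le f(x_*),\qquad f(x_*)\frac{x^m}{\mu+x^m}\le f(x).
\]
By the first inequality, the right side of \eqref{eq:instance} is at most $f(x_*)\tr f(A)$. Summing the second over the eigenvalues gives $(\ell-1)f(x_*)\le\tr f(A)$.
\end{proof}

\section{Conclusion}

Oversampling and subspace iteration reinforce each other. For fixed $q\ge2$ and $p\ge k$, the worst-case relative excess of funNystr\"om in the $s$th power of the Schatten-$s$ norm is of order $(k/p)^{(2q-1)/s}$ for $1\le s<2q-1$. We have identified the optimal nuclear norm constant in the limit of large $k$. The leading Frobenius norm constant is determined only up to a factor $2.6$, and its exact value remains open. Our proofs rely on rotation invariance and do not cover sparse or structured sketches.

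\appendix

\section{Proof of Theorem~\ref{thm:proj}}\label{app:proj}

The matrix $B(B+\mu I)^{-1}$ decreases with $\mu$, so it suffices to treat the case where its trace equals $\ell-1$. After rotating and rescaling, we may assume that $B=\diag(b_1,\dots,b_n)$ and $\mu=1$. Write $P=P_{B^{1/2}\Omega}$ and $Q=I-P$, and let $e_i$ denote the $i$th coordinate vector.

The proof integrates by parts on the compact manifold $\mathcal G$ of orthogonal projectors of rank $\ell$, in the spirit of the Stein--Haff identity \cite{Haff}. For a smooth function $\varphi$ on $\mathcal G$ and $X\in\R^{n\times n}$, define
\[
D_X\varphi(P)=\frac d{dt}\varphi(P_{e^{tX}P})\Big|_{t=0}.
\]
By \eqref{eq:dP}, this is the derivative of $\varphi$ in the direction $QXP+PX^TQ$. In particular, it is linear in $X$ and obeys the product rule. For a diagonal matrix $K$, define the following functions of $P$:
\begin{align*}
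X_K&=BQK-BKQ,\qquad Z_K=B^{1/2}QKP,\\
\Delta_K&=(\ell-1)\tr(KBQ)-\tr(BQ)\tr(KP)+\tr(KQBQ).
\end{align*}
Since $QP=0$, we have $QX_KP=QBQKP$. Hence, for diagonal $J$ and $K$,
\begin{equation}\label{eq:gamma}
D_{X_K}\tr(JP)=2\tr(JQBQKP)=2\langle Z_J,Z_K\rangle,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the Frobenius inner product. Here and below, $X_K$ is evaluated at the point where the derivative is taken.

\begin{lemma}\label{lem:ibp}
For every diagonal $K$ and every smooth $\varphi$ on $\mathcal G$,
\[
\E\big[\varphi\,\Delta_K+D_{X_K}\varphi\big]=0.
\]
\end{lemma}
\begin{proof}
Let $X^{ij}=b_ie_ie_j^T-b_je_je_i^T$. The matrix
\[
S=B^{-1/2}X^{ij}B^{1/2}=\sqrt{b_ib_j}\,(e_ie_j^T-e_je_i^T)
\]
is skew-symmetric. Thus $e^{tX^{ij}}B^{1/2}\Omega=B^{1/2}e^{tS}\Omega$ has the same distribution as $B^{1/2}\Omega$ for all $t$. Since $\mathcal G$ is compact, we may differentiate under the expectation, and we obtain $\E[D_{X^{ij}}F]=0$ for every smooth $F$. Apply this to $F=K_{jj}Q_{ij}\varphi$ and sum over all $i,j$:
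\[
\E\Big[\varphi\sum_{i,j}K_{jj}D_{X^{ij}}Q_{ij}+\sum_{i,j}K_{jj}Q_{ij}D_{X^{ij}}\varphi\Big]=0.
\]
The second sum is $D_{X_K}\varphi$, because $\sum_{i,j}K_{jj}Q_{ij}X^{ij}=BQK-BKQ$. For the first sum, \eqref{eq:dP} gives
\begin{align*}
D_{X^{ij}}Q_{ij}&=-e_i^T\big(QX^{ij}P+P(X^{ij})^TQ\big)e_j\\
&=b_jP_{ii}Q_{jj}-b_iQ_{ii}P_{jj}+(b_j-b_i)P_{ij}Q_{ij}.
\end{align*}
We have $\sum_iP_{ii}=\ell$, $\sum_iP_{ij}Q_{ij}=(PQ)_{jj}=0$ and $\sum_ib_iP_{ij}Q_{ij}=(PBQ)_{jj}$. The first sum therefore equals
\[
\ell\tr(KBQ)-\tr(BQ)\tr(KP)-\tr(KPBQ).
\]
This is $\Delta_K$, since $PBQ=BQ-QBQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
Changing the sign of one row of $\Omega$ does not change its distribution, so $\E P$ is diagonal. Fix $i$ and set
\[
x=P_{ii},\qquad y=(QBQ)_{ii}\ge0,\qquad R=\tr(BQ).
\]
We must show that $\E x\ge b_i/(1+b_i)$. Lemma~\ref{lem:ibp} with $\varphi=1$ and $K=J:=e_ie_i^T$ gives
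\begin{equation}\label{eq:first}
(\ell-1)\,b_i\,\E[1-x]=\E[Rx-y].
\end{equation}

To bound $\E[Rx]$, let $H=(B+I)^{-1}$ and $z=\tr(HBQ)$. Since $HB$ is positive definite and $Q\ne0$, the function $z$ is positive on $\mathcal G$. Since $HB=I-H$ has trace $\ell-1$,
\[
z=(\ell-1)-\tr\big((I-H)P\big)=\tr(HP)-1.
\]
Moreover, $H\preceq I$ implies $\tr(HQBQ)\le\tr(QBQ)=R$. Consequently,
\[
\Delta_H\le(\ell-1)z-R(z+1)+R=(\ell-1-R)\,z.
\]
Now consider the smooth nonnegative function $\varphi=x/z$. We have
\[
\|Z_J\|_F^2=\|B^{1/2}Qe_i\|_2^2\,\|Pe_i\|_2^2=xy.
\]
Setting $v=\sqrt x\,\|Z_H\|_F/z$, we obtain from \eqref{eq:gamma} and the Cauchy--Schwarz inequality that
\[
D_{X_H}\varphi=\frac{2\langle Z_J,Z_H\rangle}{z}-\frac{2x\|Z_H\|_F^2}{z^2}\le2\sqrt y\,v-2v^2\le\frac y2.
\]
Lemma~\ref{lem:ibp} with $K=H$ therefore yields
\[
0\le\E\big[(\ell-1-R)x+y/2\big].
\]
Inserting this into \eqref{eq:first}, we find
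\[
(\ell-1)\,b_i\,(1-\E x)\le(\ell-1)\,\E x-\tfrac12\E y\le(\ell-1)\,\E x,
\]
and the claim follows.
\end{proof}

\section{Proof of Lemma~\ref{lem:dev}}\label{app:dev}

We use two standard results.

\begin{itemize}
\item \emph{Gordon's inequality} \cite{Gordon}, combined with Gaussian concentration. Let $\mathcal S$ be a nonempty closed subset of the unit sphere in $\R^n$, and let $w(\mathcal S)=\E\max_{y\in\mathcal S}g^Ty$ for $g\sim N(0,I_n)$. Then, for $u>0$,
\[
\mathbb P\Big(\min_{y\in\mathcal S}\|\Omega^Ty\|_2\le\sqrt{\ell-1}-w(\mathcal S)-u\Big)\le e^{-u^2/2}.
\]
\item \emph{The bounded differences inequality} \cite[Theorem 6.2]{BLM}. If a function $G$ of $\ell$ independent variables changes by at most $\tau$ when one variable is changed, then $\mathbb P(G<\E G-\tau u\sqrt\ell/2)\le e^{-u^2/2}$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
Condition \eqref{eq:pu} implies $u<\sqrt{\ell-1}$. Let $L=(\sqrt{\ell-1}-u)^2$. Choose $\mu'>0$ so that $B=A^m/\mu'=\diag(b_i)$ and $T=B(B+I)^{-1}=\diag(t_i)$ satisfy $\tr T=L/2$. Let $\theta$ and $\kappa$ be as in the proof of Lemma~\ref{lem:exp}, and set
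\[
\tau=2k/p_u,\qquad\rho=\beta_\alpha\tau^\alpha=(\kappa\tau)^\alpha.
\]
The implication from \eqref{eq:premise} to \eqref{eq:conclusion} does not depend on the scaling of the $b_i$. It therefore suffices to prove \eqref{eq:premise} with $x_i=P_{ii}$. We show that its left side is at most $k$ and its right side is at least $k$, each with probability at least $1-e^{-u^2/2}$.

For the left side, let $\mathcal S=\{y:\|y\|_2=1,\ y^TB^{-1}y\le1\}$. Every $y\in\mathcal S$ satisfies $y^TT^{-1}y\le2$. Hence, if $\mathcal S$ is nonempty,
\[
w(\mathcal S)\le\sqrt2\,\E\|T^{1/2}g\|_2\le\sqrt L=\sqrt{\ell-1}-u.
\]
By Gordon's inequality, $\mathcal S$ is disjoint from $\ker\Omega^T$ with probability at least $1-e^{-u^2/2}$; this is trivial if $\mathcal S$ is empty. On this event, let $v$ be a unit vector in $\range(Q)$. Then $y=B^{1/2}v/\|B^{1/2}v\|_2$ lies in $\ker\Omega^T$, so $1/(v^TBv)=y^TB^{-1}y>1$. Thus $\|B^{1/2}QB^{1/2}\|_2=\|QBQ\|_2\le1$, and
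\[
b_i^\theta Q_{ii}\le(b_iQ_{ii})^\theta\le1\qquad\text{for all }i.
\]
Summing over $i\le k$ gives the first claim.

For the right side, let $G=\sum_{j>k}\min\{b_j^\theta,\tau\}P_{jj}$. Appending a column to $\Omega$ adds a projector of rank at most one to $P$, and so increases $G$ by an amount in $[0,\tau]$. Replacing one column thus changes $G$ by at most $\tau$. By Theorem~\ref{thm:proj} and the bounded differences inequality, with probability at least $1-e^{-u^2/2}$,
\[
G\ge\sum_{j>k}\min\{b_j^\theta,\tau\}\,t_j-\tau u\sqrt\ell/2.
\]
Furthermore, $\min\{b_j^\theta,\tau\}t_j+\rho b_j^\theta\ge\tau t_j$. This is immediate if $b_j^\theta\ge\tau$, and otherwise it follows from \eqref{eq:tail} and $\rho^\theta=\kappa\tau$. Using $\sum_{j>k}t_j\ge L/2-k$ and $L\ge\ell-1-2u\sqrt\ell$, we conclude that
\[
\sum_{j>k}b_j^\theta(P_{jj}+\rho)\ge G+\rho\sum_{j>k}b_j^\theta\ge\tau\Big(\frac L2-k-\frac{u\sqrt\ell}2\Big)\ge\frac{\tau p_u}2=k.
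\]
A union bound completes the proof.
\end{proof}

\end{document}
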